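\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\Ex}{\mathcal{E}^{\mathrm{EnKU}}}
\newcommand{\Scov}{\mathcal{S}_{\mathrm{cov}}}
\newcommand{\Sdec}{\mathcal{S}_{\mathrm{dec}}}
\newcommand{\Scyc}{\mathcal{S}_{\mathrm{cyc}}}
\newcommand{\Snl}{\mathcal{S}_{\mathrm{nl\text{-}dec}}}

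\title{Exact affine conditioning by iteration: a short proof of the
uniqueness of the ensemble Kalman update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ensemble Kalman update (EnKU) is an affine map that turns samples of a
joint distribution into approximate posterior samples. Jorgensen and Marzouk
proved that when it is exact, it is the only exact affine map, unless the joint
distribution belongs to one of three symmetry classes. They also proved that,
apart from one further class, no affine update whose linear part is independent
of the observation is exact where the EnKU is not. We give a short,
self-contained proof of both theorems under the original hypotheses. Exactness
yields a fixed-point equation in distribution; we iterate it and take second
moments once. This single identity replaces the spectral splitting, the
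Wasserstein contraction argument, and the Jordan block analysis of the original
proof.
\end{abstract}

\noindent\textbf{Key words.} Ensemble Kalman filter; exact conditioning;
measure transport; non-Gaussian setting; distributional fixed-point equation.

\smallskip
\noindent\textbf{AMS subject classifications.} 65C35, 62F15, 93E11, 60E05

\section{Introduction}
Many methods in filtering and inverse problems compute a posterior by moving
samples of a joint distribution. Let $(X,Y)\sim\pi$ be a random vector in
$\R^n\times\R^m$ with finite second moments, and let $y_\star$ be an observed
value of $Y$. The stochastic ensemble Kalman filter \cite{evensen,calvello}
approximates $\pi_{X\mid Y=y_\star}$ by the image of $\pi$ under the
\emph{ensemble Kalman update} (EnKU),
\[
L^{\mathrm{EnKU}}_{\pi,y_\star}(x,y)=x+K(y_\star-y),
\qquad K=\Sigma_{XY}\Sigma_{YY}^{\dagger}.
\]
Here $\Sigma_{XY}=\Cov(X,Y)$, $\Sigma_{YY}=\Cov(Y)$, and $\dagger$ is the
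Moore--Penrose pseudoinverse.

\subsection{Uniqueness of the ensemble Kalman update}
For Gaussian $\pi$ this approximation has no error, but the same is true of
many other affine maps \cite[Appendix~C.1]{calvello}. Jorgensen and Marzouk
\cite{JM} showed that the ambiguity comes from symmetries of the Gaussian, and
that it disappears for distributions without them. The purpose of this paper is
to give a simpler proof of their results. We use their terminology.

\begin{definition}
Given a version of the kernel $y\mapsto\pi_{X\mid Y=y}$, an affine map
$\ell(x,y)=Ax+By+c$ with values in $\R^n$ \emph{conditions exactly} for $\pi$
at $y_\star$ if $\ell_\sharp\pi=\pi_{X\mid Y=y_\star}$. An \emph{affine
conditioning map} $L$ assigns such an affine map $L_{\pi,y_\star}$ to each pair
$(\pi,y_\star)$. Its \emph{exact set} $\mathcal E(L)$ consists of those $\pi$
for which $L_{\pi,y_\star}$ conditions exactly at $\pi_Y$-almost every
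$y_\star$. We write $\Ex=\mathcal E(L^{\mathrm{EnKU}})$.
\end{definition}

\subsection{Summary of main results}
We prove the main theorem of \cite{JM}, stated below as
Theorem~\ref{thm:unique}, together with its consequence that the EnKU is unique
outside three symmetry classes (Corollary~\ref{cor:unique}). The same argument
gives their maximality theorem (Theorem~\ref{thm:max}). The statements are
theirs, and no hypothesis is added.

As in \cite{JM}, exactness leads to an equation
\begin{equation}\label{eq:fp}
W\eqd AW+U,\qquad W\indep U,
\end{equation}
between centered, square-integrable random vectors. Substituting it into itself
$N$ times and taking second moments gives
\begin{equation}\label{eq:energy}
\E\|W\|^2=\E\|A^NW\|^2+\sum_{k=0}^{N-1}\E\|A^kU\|^2 .
\end{equation}
Both terms on the right are therefore bounded in $N$. The first bound controls
the powers of $A$. The second says that $A^kU\to0$ almost surely, which forces
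$U=0$ unless $A$ has an eigenvalue in the open unit disc. Everything else is
read off from one eigenvector at a time.

\subsection{A comment on earlier work}
The only previous proof we know is that of \cite{JM}. It first classifies all
square-integrable solutions of \eqref{eq:fp}, splitting the space into three
spectral parts. The stable part is treated by Banach's fixed-point theorem in a
Wasserstein space, with a norm built from a Lyapunov equation. The unimodular
part is treated by an induction on the entries of a Stein equation for each
Jordan block. The unstable part is treated by a series solution and a Kronecker
product argument. The maximality theorem also uses the Lusin--Souslin theorem
to obtain a measurable shift. We keep from \cite{JM} the reduction to
\eqref{eq:fp} and the use of left eigenvectors to detect the symmetry classes.
Identity \eqref{eq:energy} replaces the classification and its auxiliary
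lemmas, and a conditional expectation supplies the measurable shift.

The tools we use are classical. Iteration is the standard approach to random
difference equations \cite{vervaat,BP}. Brockwell, Lindner, and Vollenbr\"oker
\cite{BLV} apply it, one Jordan block at a time and without moment assumptions,
to stationary autoregressions with a constant matrix. Identity
\eqref{eq:energy} is the trace of the iterated discrete Lyapunov equation of
linear systems theory \cite{AM}. The bound on the powers of $A$ is a
finite-variance case of Urbanik's theorem that a measure not concentrated on a
hyperplane has a compact decomposability semigroup \cite{urbanik}. The link
between exact conditioning and independence appears in
\cite[Remark~4]{spantini}. Our contribution is the observation that
\eqref{eq:energy} suffices for the theorems of \cite{JM}. None of the results
just cited is used in the proofs.

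\subsection{Notation}
All joint distributions $\pi$ have finite second moments, and $\pi_Y$ is the
law of $Y$. A bar denotes centering, $\overline V=V-\E V$, and $V^{(0)},
V^{(1)},\dots$ are i.i.d.\ copies of $V$. We write $\eqd$ for equality in
distribution and $\indep$ for independence. The norm $\|\cdot\|$ is Euclidean
and $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Eigenvalues are complex,
$\rho(A)$ is the spectral radius, and $\top$ is transposition without
conjugation. The matrix $P_Y=\Sigma_{YY}\Sigma_{YY}^\dagger$ is the orthogonal
projector onto the range of $\Sigma_{YY}$, and $R_\theta$ is the rotation of
$\R^2$ through the angle $\theta$. We use the convention $0^0=1$.

\section{Characterizing the ensemble Kalman update}
We first describe the distributions for which the EnKU is exact, and then the
other affine maps that can be exact for them. All proofs are in
Appendix~\ref{app:proofs}.

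\begin{proposition}\label{prop:exact}
For $(X,Y)\sim\pi$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\pi\in\Ex$;
\item $X-KY\indep Y$;
\item $X-MY\indep Y$ for some $M\in\R^{n\times m}$.
\end{enumerate}
\end{proposition}

For $\pi\in\Ex$ we set $Z=X-KY$. Following \cite{JM}, we always use the version
$\pi_{X\mid Y=y}=\Law(Z+Ky)$ of the kernel, for every $y\in\R^m$.

\begin{definition}\label{def:classes}
A distribution $\pi\in\Ex$ belongs to
\begin{enumerate}[label=(\roman*)]
\item $\Sdec$ if, for some $v\in\C^n\setminus\{0\}$, $w\in\C^m$, and
$\lambda\in\C$ with $|\lambda|<1$,
\[
v^\top\overline Z\eqd\sum_{k=0}^\infty\lambda^k w^\top\overline Y^{(k)};
\]
\item $\Scyc$ if, for some $v_1,v_2\in\R^n\setminus\{0\}$ and some integer
$k\ge2$, the vector $Z_{\mathrm{cyc}}=(v_1^\top Z,v_2^\top Z)^\top$ satisfies
$\overline Z_{\mathrm{cyc}}\eqd R_{2\pi/k}\overline Z_{\mathrm{cyc}}$;
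\item $\Scov$ if $\Cov(Z)$ is singular.
\end{enumerate}
\end{definition}

Excluding any one of these classes restricts the coefficients of an exact map.

\begin{theorem}[{\cite[Section~2]{JM}}]\label{thm:unique}
Let $\pi\in\Ex$ and $y_\star\in\R^m$, and let $\ell(x,y)=Ax+By+c$ condition
exactly for $\pi$ at $y_\star$.
\begin{enumerate}
\item If $\pi\notin\Scov$, then $\rho(A)\le1$, and $A$ is diagonalizable on the
sum of its generalized eigenspaces with $|\lambda|=1$.
\item If $\pi\notin\Sdec$, then every eigenvalue of $A$ satisfies
$|\lambda|\ge1$, and $BP_Y=-A\Sigma_{XY}\Sigma_{YY}^\dagger P_Y$.
\item If $\pi\notin\Scyc$, then $1$ is the only possible eigenvalue of $A$ on
the unit circle.
\end{enumerate}
\end{theorem}

Excluding all three leaves a single map.

\begin{corollary}[{\cite[Section~2]{JM}}]\label{cor:unique}
In the setting of Theorem~\ref{thm:unique}, suppose that $\Sigma_{YY}$ is
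invertible and $\pi\notin\Scov\cup\Sdec\cup\Scyc$. Then
$\ell=L^{\mathrm{EnKU}}_{\pi,y_\star}$.
\end{corollary}

\section{Beyond the ensemble Kalman update}
We now allow $\pi$ to lie outside $\Ex$. An affine conditioning map is
\emph{weakly observation-dependent} if only its constant term depends on
$y_\star$, that is,
\[
L_{\pi,y_\star}(x,y)=A(\pi)x+B(\pi)y+c(\pi,y_\star).
\]
Let $\mathcal F$ be the union of the exact sets of all such maps. For
$\pi\in\mathcal F$, the posteriors are translates of a single distribution.

\begin{proposition}\label{prop:weak}
Let $\pi\in\mathcal F$, and let $A,B$ be the matrices of a weakly
observation-dependent map that is exact for $\pi$. Let $d$ be a Borel version
of $y\mapsto\E(X\mid Y=y)$ and put $Z=X-d(Y)$. Then $Z\indep Y$ and
$Z\eqd A\overline X+B\overline Y$.
\end{proposition}

\begin{definition}\label{def:nl}
With $Z$ and $d$ as above, $\pi\in\mathcal F$ belongs to $\Snl$ if
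\[
v^\top\overline Z\eqd
\sum_{k=0}^\infty\lambda^k\bigl(w^\top Y^{(k)}+u^\top d(Y^{(k)})\bigr)+b
\]
for some $v\in\C^n\setminus\{0\}$, $w\in\C^m$, $u\in\C^n$, and
$b,\lambda\in\C$ with $|\lambda|<1$.
\end{definition}

\begin{remark}
In \cite{JM}, $d$ may be any measurable function such that $\pi_{X\mid Y=y}$ is
a fixed distribution translated by $d(y)$. Taking means shows that such a
function differs from ours by a constant, $\pi_Y$-a.s. The constant leaves
$\overline Z$ unchanged and is absorbed by $b$, so the class $\Snl$ is the same.
\end{remark}

\begin{theorem}[{\cite[Section~3]{JM}}]\label{thm:max}
$\mathcal F=\Ex\cup\Snl$.
\end{theorem}

\section{Discussion}
The proof constrains the matrix $A$ directly, without solving \eqref{eq:fp}.
The class $\Scov$ arises because a bound on $A^NW$ controls $A^N$ only on the
range of $\Cov(W)$. The classes $\Sdec$ and $\Snl$ arise from an eigenvalue
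inside the unit circle, and $\Scyc$ from an eigenvalue on it. The
classification of solutions used in \cite{JM} is itself a quick consequence of
\eqref{eq:energy}; we derive it in Appendix~\ref{app:fp} for completeness.

Our argument concerns a single update at the level of distributions. We do not
revisit the meagreness of the symmetry classes or the finite-ensemble
experiments of \cite{JM}.

\appendix
\section{Proofs}\label{app:proofs}
Both propositions rest on the fact that $Z\indep Y$ if and only if the
conditional law of $Z$ given $Y=y$ is the same for $\pi_Y$-almost every $y$.
That common law is then $\Law(Z)$.

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Put $Z=X-KY$. The EnKU at $y$ produces $\Law(Z)$ translated by $Ky$, while the
posterior is $\Law(Z\mid Y=y)$ translated by $Ky$. Hence (i) and (ii) are
equivalent, and (ii) clearly implies (iii). Under (iii),
$\Sigma_{XY}=M\Sigma_{YY}$, so $K=MP_Y$. Since $P_Y\overline Y=\overline Y$
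a.s., the vector $(M-K)Y$ is a.s.\ constant, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
For $\pi_Y$-almost every $y$ we have
$\pi_{X\mid Y=y}=\Law(AX+BY+c(\pi,y))$. Centering both distributions gives
$\Law(Z\mid Y=y)=\Law(A\overline X+B\overline Y)$, which does not depend on $y$.
\end{proof}

The following lemma is all that we need about equation \eqref{eq:fp}.

\begin{lemma}\label{lem:main}
Let $W,U$ be independent, centered, square-integrable random vectors in $\R^n$,
and suppose that $W\eqd AW+U$ with $A\in\R^{n\times n}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Cov(W)$ is invertible, the powers of $A$ are bounded.
\item If $A$ has no eigenvalue with $|\lambda|<1$, then $U=0$ a.s.
\item If $v^\top A=\lambda v^\top$ and $|\lambda|<1$, then
$v^\top W\eqd\sum_{k\ge0}\lambda^kv^\top U^{(k)}$.
\item If $v^\top A=\lambda v^\top$ and $|\lambda|=1$, then
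$v^\top W\eqd\lambda v^\top W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the copies $U^{(k)}$ independent of $W$. Replacing $W$ by $AW+U^{(N)}$ at
step $N$ shows by induction that
\begin{equation}\label{eq:iterate}
W\eqd A^NW+\sum_{k=0}^{N-1}A^kU^{(k)}\qquad(N\ge0).
\end{equation}
The terms on the right are independent and centered, which gives
\eqref{eq:energy}. Thus both
$\E\|A^NW\|^2=\|A^N\Cov(W)^{1/2}\|_{\mathrm F}^2$ and
$\E\sum_{k\ge0}\|A^kU\|^2$ are at most $\E\|W\|^2$. Consequently
\begin{equation}\label{eq:key}
\sup_N\|A^N\Cov(W)^{1/2}\|_{\mathrm F}<\infty
\qquad\text{and}\qquad A^kU\to0\quad\text{a.s.}
\end{equation}

(a) Multiply the bounded sequence in \eqref{eq:key} on the right by
$\Cov(W)^{-1/2}$.

(b) The $A$-invariant subspace $\{x\in\C^n:A^kx\to0\}$ contains $U$ a.s. If it
were nonzero, it would contain an eigenvector, whose eigenvalue would satisfy
$|\lambda|<1$.

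(c) Apply $v^\top$ to \eqref{eq:iterate} and let $N\to\infty$. The term
$\lambda^Nv^\top W$ tends to zero, and the series converges in $L^2$ because
the norms of its terms decay geometrically.

(d) Here $|v^\top U|=|v^\top A^kU|\to0$ a.s., so $v^\top U=0$ a.s. Now apply
$v^\top$ to $W\eqd AW+U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Exactness says that $Z+Ky_\star\eqd AZ+(AK+B)Y+c$. Centering gives
\[
\overline Z\eqd A\overline Z+U,\qquad U=(AK+B)\overline Y.
\]
By Proposition~\ref{prop:exact}, $Z\indep U$, so Lemma~\ref{lem:main} applies
with $W=\overline Z$.

\smallskip
\emph{Part 1.} The powers of $A$ are bounded by (a), so $\rho(A)\le1$. If
$|\lambda|=1$ and $(A-\lambda I)^2x=0$, then
\[
A^Nx=\lambda^Nx+N\lambda^{N-1}(A-\lambda I)x,
\]
and boundedness forces $(A-\lambda I)x=0$. Hence every generalized eigenvector
for $\lambda$ is an eigenvector.

\smallskip
\emph{Part 2.} If $v^\top A=\lambda v^\top$ with $v\ne0$ and $|\lambda|<1$,
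then (c) puts $\pi$ in $\Sdec$, with $w=(AK+B)^\top v$. So $A$ has no such
eigenvalue, and $U=0$ a.s.\ by (b). Therefore
$(AK+B)\Sigma_{YY}=\Cov(U,Y)=0$. Multiplying on the right by
$\Sigma_{YY}^\dagger$ gives $BP_Y=-AKP_Y$.

\smallskip
\emph{Part 3.} Suppose that $v^\top A=\lambda v^\top$ with $v\ne0$,
$|\lambda|=1$, and $\lambda\ne1$. Rescale $v$ so that one of its coordinates is
$1+i$. Then $v_1=\operatorname{Re}v$ and $v_2=\operatorname{Im}v$ are both
nonzero. Identifying $\C$ with $\R^2$ turns $v^\top\overline Z$ into
$\overline Z_{\mathrm{cyc}}$ and multiplication by $e^{i\theta}$ into
$R_\theta$. The set
\[
H=\{\theta\in\R:R_\theta\overline Z_{\mathrm{cyc}}\eqd
\overline Z_{\mathrm{cyc}}\}
\]
is a subgroup of $\R$, and it is closed because pointwise convergence implies
convergence in distribution. It contains $2\pi\mathbb Z$, strictly by (d). A
closed subgroup of $\R$ is either cyclic or all of $\R$, so $H$ contains
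$2\pi/k$ for some integer $k\ge2$. Thus $\pi\in\Scyc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
By the three parts of Theorem~\ref{thm:unique}, $A$ is diagonalizable and its
only eigenvalue is $1$, so $A=I$. Since $P_Y=I$, part 2 gives $B=-K$. Exactness
now reads $Z+c\eqd Z+Ky_\star$, and taking means gives $c=Ky_\star$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The EnKU is weakly observation-dependent and $\Snl\subseteq\mathcal F$ by
definition, which gives one inclusion. For the other, let $\pi\in\mathcal F$.
With the notation of Proposition~\ref{prop:weak}, $Z$ is centered and
\[
Z\eqd AZ+\overline V,\qquad V=Ad(Y)+BY,\qquad Z\indep V.
\]
Both $Z$ and $V$ are square-integrable by Jensen's inequality, so
Lemma~\ref{lem:main} applies.

If $v^\top A=\lambda v^\top$ for some $v\ne0$ and $|\lambda|<1$, then (c) puts
$\pi$ in $\Snl$, with $w=B^\top v$, $u=\lambda v$, and
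$b=-v^\top\E V/(1-\lambda)$. Otherwise $A$ is invertible, and $V$ is a.s.\
constant by (b). Then $X+A^{-1}BY=Z+A^{-1}V$ is independent of $Y$, and
$\pi\in\Ex$ by Proposition~\ref{prop:exact}.
\end{proof}

\section{Solutions of the fixed-point equation}\label{app:fp}
This appendix is not used above. It shows that \eqref{eq:key} also gives the
classification theorem in the appendix of \cite{JM}.

Given $A\in\R^{n\times n}$, write $\C^n=V_s\oplus V_r\oplus V_u$ for the sums
of its generalized eigenspaces with $|\lambda|<1$, $|\lambda|=1$, and
$|\lambda|>1$. Write $V_r=V_r^{(1)}\oplus V_r^{(2)}$, where $V_r^{(1)}$ is
spanned by the eigenvectors in $V_r$ and $V_r^{(2)}$ is any complement. The
same indices denote components of vectors. The $s$, $r$, and $u$ components of
a real vector are real.

\begin{theorem}[\cite{JM}]
Let $U$ be a square-integrable random vector in $\R^n$, not necessarily
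centered. Equation \eqref{eq:fp} has a square-integrable solution if and only
if $U_r$ and $U_u$ are a.s.\ constant and $U_r\in(I-A)V_r$ a.s. For every such
solution, $W_s\eqd\sum_{k\ge0}A^kU_s^{(k)}$ with convergence in $L^2$, the
component $W_r^{(2)}$ is a.s.\ constant, and
$W_u=((I-A)|_{V_u})^{-1}U_u$ a.s.
\end{theorem}

\begin{proof}
Let $x\ne0$ be a generalized eigenvector for $\lambda\ne0$, and let $p$ be the
largest integer with $(A-\lambda I)^px\ne0$. The binomial formula gives
$\|A^Nx\|\sim CN^p|\lambda|^N$ with $C>0$. For $\lambda=0$, $A^Nx$ eventually
vanishes. Hence, for any $x\in\C^n$, the sequence $A^Nx$ tends to zero exactly
when $x\in V_s$, and then does so geometrically. It is bounded exactly when
$x\in V_s\oplus V_r^{(1)}$.

Given a solution $W$, apply \eqref{eq:key} to $\overline W$ and $\overline U$.
Since $\overline W$ lies a.s.\ in the range of $\Cov(W)^{1/2}$, we obtain
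$\overline U\in V_s$ and $\overline W\in V_s\oplus V_r^{(1)}$ a.s. So $U_r$,
$U_u$, $W_r^{(2)}$, and $W_u$ are a.s.\ constant. The relation
$(I-A)\E W=\E U$ gives the condition on $U_r$ and the value of $W_u$. Equation
\eqref{eq:iterate} does not require centering; projecting it onto $V_s$ and
letting $N\to\infty$ gives the law of $W_s$.

Conversely, under the stated conditions there is a constant vector $a$ with
$(I-A)a=U_r+U_u$ a.s., and we may replace $a$ by its real part. Then
$W=a+\sum_{k\ge0}A^kU_s^{(k)}$, with the copies taken independent of $U$, is a
solution.
\end{proof}

\end{document}
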